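\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\dd}{{\bf d}}
\newcommand{\pr}{{\bf P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}

\title{Induced subgraphs in sparse random graphs with given degrees:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\dd$ be a degree sequence with sum $M$ and maximum $\Delta=o(M^{1/4})$.
Gao, Su and Wormald determined, with relative error $O(\Delta^4/M)$, the number
of graphs with degree sequence $\dd$ in which a given set of vertices is
independent. This yields the probability that a random graph with given degrees
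induces a given graph on a given set. We prove their formula, with the same range
and error term, by one double count using one switching. The proof is
self-contained and includes McKay's formulae for sparse graphs and sparse
bipartite graphs as special cases.
\end{abstract}

\section{Introduction}

Subgraph probabilities in random graphs with given degrees have been studied for
over forty years. McKay~\cite{M81} used switchings to bound the probability that
a given set of edges is present. Sharper bounds, and bounds for absent edges,
were found by Gao and Ohapkin~\cite{GO} and by Larkin, McKay and Tian~\cite{LMT}.
For dense graphs there are asymptotic formulae of McKay~\cite{M11}. In the sparse
case, large induced subgraphs are hard to treat edge by edge, because every pair
of their vertices is constrained. Gao, Su and Wormald~\cite{GSW} dealt with them
through the following enumeration problem.

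Let $\dd=(d_1,\ldots,d_n)$ be a nonzero vector of nonnegative integers with even
sum $M=M(\dd)$ and largest entry $\Delta=\Delta(\dd)$. Write $g(\dd)$ for the
number of simple graphs on $[n]$ with these degrees, and $\cG_{\dd}$ for the
uniform probability space on them. Given a partition $[n]=L\cup R$, we follow
\cite{GSW} in calling a graph with no edge inside $L$ a \emph{B-graph}. Its edges
between $L$ and $R$ are \emph{mixed}, and those inside $R$ are \emph{pure}. The
number of simple B-graphs with degree sequence $\dd$ is denoted by $g(L,R,\dd)$.

Suppose that $H$ is a graph on $S\subseteq[n]$, and obtain $\dd'$ from $\dd$ by
subtracting the degrees of $H$. Deleting the edges of $H$ shows that the subgraph
$G_S$ induced on $S$ by $G\in\cG_{\dd}$ satisfies
\begin{equation}\label{e:reduction}
 \pr(G_S=H)=g(S,[n]\setminus S,\dd')/g(\dd).
\end{equation}
The denominator is given by a classical result~\cite{M85}, in which
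$\mu(\dd)=\sum_i d_i(d_i-1)/(2M)$. We shall recover it rather than assume it.

\begin{thm}[McKay]\label{t:McKay}
If $\Delta=o(M^{1/4})$, then
\[
 g(\dd)=\frac{M!}{2^{M/2}(M/2)!\prod_{i=1}^n d_i!}
 \exp\big(-\mu(\dd)-\mu(\dd)^2+O(\Delta^4/M)\big).
\]
\end{thm}

The main theorem of~\cite{GSW} estimates the numerator equally accurately. Its
proof classifies pairings by their numbers of loops, mixed double edges and pure
double edges. Six switchings compare these classes, and four more estimate
moments of the numbers of 2-paths. The resulting triple sum is then truncated and
evaluated in several ranges of the parameters. We know of no other proof for
general $L$ in the literature.

Here we fix $M_1$ cells, where $M_1$ is the degree sum of $R$, and fill them with
the vertices of $R$. Every possible loop or double edge then amounts to one or
two equalities between entries of specified cells. We forbid these possibilities
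one at a time. At every stage, a single exchange of entries shows that the next
equality has almost its unconditional probability. The exchange may use cells of
mixed and pure edges alike, so it does not matter if one kind is scarce. Its
principal counts are the same for every filling, so no moment or tail estimates
are needed.

Several ingredients have earlier sources. Dudek, Frieze, Ruci\'nski and
\v{S}ileikis~\cite{DFRS} counted regular hypergraphs by exchanging entries in a
permutation of a multiset. Applied to a loop, our exchange is the loop switching
of McKay and Wormald~\cite{MW90,MW91}, which is also adapted in~\cite{GSW}. The
closest precedent for the overall plan is the work of Lu and
Sz\'ekely~\cite{LS}, who count graphs by degrees by conditioning on the absence
of one bad partial matching after another. They control the conditional
probabilities with the lopsided local lemma and a separate general theory for the
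opposite bound. In our argument the double count gives both bounds at once, and
no result from these papers is used.

Section~\ref{s:results} states the formula and its consequence for induced
subgraphs. The switching is analysed in Section~\ref{s:switching}, and the proof
is completed in Section~\ref{s:synthesis}.

\section{Main results}\label{s:results}

For $S\subseteq[n]$ put $M_1(S)=\sum_{i\in S}d_i$ and
$M_2(S)=\sum_{i\in S}d_i(d_i-1)$. A B-graph has $M_1(L)$ mixed edges, and hence
\[
 t=\big(M_1(R)-M_1(L)\big)/2
\]
pure edges. Thus $g(L,R,\dd)=0$ unless $M_1(R)\ge M_1(L)$. In that case define
\[
 \mu_0=\frac{t\,M_2(R)}{M_1(R)^2},\qquad
 \mu_1=\frac{M_2(L)M_2(R)}{2M_1(R)^2},\qquad
 \mu_2=\mu_0^2.
\]
All constants implicit in $O(\cdot)$ below are absolute.

\begin{thm}\label{t:main}
Suppose that $M$ is even, $M_1(R)\ge M_1(L)$ and $M\ge 80\Delta^2>0$. Then
\[
 g(L,R,\dd)=\frac{M_1(R)!}{2^t\,t!\prod_{i=1}^n d_i!}
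 \exp\big(-\mu_0-\mu_1-\mu_2+O(\Delta^4/M)\big).
\]
\end{thm}

If $\Delta=o(M^{1/4})$, the condition $M\ge80\Delta^2$ eventually holds and the
error factor is $1+O(\Delta^4/M)$, uniformly in $L$ and $\dd$. This is Theorem~2.1
of~\cite{GSW}. Taking $L=\emptyset$ gives Theorem~\ref{t:McKay}, and taking $t=0$
gives McKay's formula for bipartite graphs~\cite{M84}. We also obtain the
induced subgraph probability of \cite[Corollary~2.2]{GSW}. Here $[x]_k$ is the
falling factorial.

\begin{cor}\label{c:induced}
Let $H$ be a graph on $S\subseteq[n]$ with degrees $k_i\le d_i$, and let $\dd'$
be as in~\eqref{e:reduction}. Put $h=\sum_{i\in S}k_i$, $\ell=M_1(S)-h$ and
$m=M_1([n]\setminus S)$. If $\ell>m$, then $\pr(G_S=H)=0$. If $\ell\le m$ and both
$\dd$ and $\dd'$ satisfy $M\ge80\Delta^2>0$, then
\begin{align*}
 \pr(G_S=H)={}&\frac{2^{\ell+h/2}\,m!\,(M/2)!}{((m-\ell)/2)!\,M!}
 \prod_{i\in S}[d_i]_{k_i}\\
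 &\times\exp\left(\mu(\dd)+\mu(\dd)^2-\mu_0'-\mu_1'-\mu_2'
 +O\Big(\frac{\Delta^4}{M}+\frac{\Delta(\dd')^4}{M(\dd')}\Big)\right),
\end{align*}
where $\mu_i'$ is the value of $\mu_i$ for $(S,[n]\setminus S,\dd')$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{t:main} to the numerator of~\eqref{e:reduction} with $L=S$ and
to the denominator with $L=\emptyset$, and use $M=m+\ell+h$.
\end{proof}

\section{The switching}\label{s:switching}

Assume the hypotheses of Theorem~\ref{t:main}, and set
\[
 m=M_1(R),\qquad p=M_2(R)/m^2 .
\]
Then $m\ge M/2\ge40\Delta^2$ and $p\le\Delta/m$.

Take $m$ \emph{cells} and divide them into \emph{blocks}: a mixed block of size
$d_i$ for each $i\in L$, and $t$ pure blocks of size $2$. If the cell $a$ is in a
pure block, $\bar a$ denotes the other cell of that block. A \emph{filling} is a
map $w$ from the cells to $R$ that takes each value $v$ exactly $d_v$ times.

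The \emph{base} of a cell $a$ in the filling $w$ is the vertex
\[
 b(a)=\begin{cases}
 i&\text{if $a$ is in the mixed block of $i\in L$,}\\
 w(\bar a)&\text{if $a$ is in a pure block.}
 \end{cases}
\]
The \emph{edge of $a$} joins $w(a)$ to $b(a)$, where the two cells of a pure
block share a single edge. These edges form a multigraph $G_w$ with degree
sequence $\dd$ and with no edge inside $L$.

There are $m!/\prod_{v\in R}d_v!$ fillings. Each simple B-graph with degree
sequence $\dd$ comes from exactly $2^t\,t!\prod_{i\in L}d_i!$ of them, since we
may order the neighbours of each $i\in L$, and order and orient the pure edges.
So, if $P$ is the proportion of fillings for which $G_w$ is simple,
\begin{equation}\label{e:count}
 g(L,R,\dd)=\frac{m!}{2^t\,t!\prod_{i=1}^n d_i!}\,P.
\end{equation}

The following conditions on $w$, indexed by unordered pairs of distinct cells,
are called \emph{defects}.
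\begin{description}
\item[Type 1.] For $a,c$ in the same block, $D(a,c)$ is the condition
$w(a)=w(c)$.
\item[Type 2.] For $a,c$ in different pure blocks, $D(a,c)$ is the condition that
$w(a)=w(c)$ and $w(\bar a)=w(\bar c)$. We identify $D(a,c)$ with
$D(\bar a,\bar c)$.
\end{description}
Type 1 describes loops and parallel mixed edges, and type 2 describes parallel
pure edges. Hence $G_w$ is simple exactly when no defect occurs. The numbers of
defects of the two types are
\begin{equation}\label{e:N}
 N_1=\tfrac12M_2(L)+t\le\Delta m,\qquad N_2=t(t-1)\le m^2.
\end{equation}
List the defects as $D_1,\ldots,D_N$, with all those of type 1 first. Let $\cC_j$
be the set of fillings in which none of $D_1,\ldots,D_j$ occurs.

For the rest of this section, fix $j\ge1$ and cells $y,y'$ with $D_j=D(y,y')$.
Let $\cA$ be either of the sets
\[
 \cC_{j-1}\qquad\text{or}\qquad\{w\in\cC_{j-1}:\ w(\bar y)=w(\bar y')\},
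\]
the second being allowed only if $D_j$ has type 2.

Given an ordered pair $(z,z')$ of distinct cells outside $\{y,y'\}$, the
\emph{switching} exchanges the entries of $y$ and $z$, and those of $y'$ and
$z'$. In symbols, it replaces $w$ by
\[
 w^*=w\circ\tau,\qquad\text{where }\tau=(y\ z)(y'\ z').
\]
It is its own inverse. We call $y,y',z,z'$ the \emph{moved} cells.

Two cells are \emph{close} in $w$ if an end of the edge of one is equal or
adjacent in $G_w$ to an end of the edge of the other. In particular, a cell is
close to every cell of its own block, itself included. At most $2\Delta$ vertices
are equal or adjacent to an end of a given edge. Each of them meets at most
$\Delta$ edges, and each edge belongs to at most two cells. Therefore
\begin{equation}\label{e:close}
 \text{at most $4\Delta^2$ cells are close to any given cell.}
\end{equation}

\begin{lemma}\label{l:valid}
Let $w\in\cA$, and let $z,z'$ be distinct cells, neither of which is close to $y$
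or to $y'$. Suppose that
\begin{itemize}
\item[(a)] $w(z)=w(z')$, or
\item[(b)] $w(y)=w(y')$ and $z$ is not close to $z'$.
\end{itemize}
Then $w^*\in\cA$.
\end{lemma}

\begin{proof}
Closeness and bases always refer to $w$. If $D_j$ has type 2, then $\bar y$ and
$\bar y'$ are not moved, so the condition $w(\bar y)=w(\bar y')$ is preserved. It
remains to prove that $w^*\in\cC_{j-1}$. Suppose instead that some $D_i$ with
$i<j$ occurs in $w^*$. It does not occur in $w$, so it involves a moved cell.

Certainly $D_i\ne D(y,y')$. Also $D_i\ne D(z,z')$. For otherwise either $z,z'$
share a block, or $\bar z,\bar z'$ are unmoved cells with equal entries. Either
way $z$ is close to $z'$, so (a) holds, and then $D_i$ occurs in $w$.

\smallskip\noindent
\emph{Case 1: $D_i$ has type 1.} Write $D_i=D(a,c)$ with $a$ moved. If $c$ were
moved too, then $\{a,c\}$ would be $\{y,y'\}$ or $\{z,z'\}$, since $a$ and $c$ are
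close. We have just excluded this. So $c$ is unmoved, and
$w(c)=w^*(a)=w(\tau a)$. The edge of $c$ in $G_w$ now joins $w(\tau a)$ to $b(c)$,
which is an end of the edge of $a$. Thus $a$ is close to $\tau a$, contrary to
hypothesis.

\smallskip\noindent
\emph{Case 2: $D_i$ has type 2.} By our ordering, $D_j$ has type 2 and $w$ has no
defect of type 1. So $G_w$ has no loops, and under either (a) or (b) the four
moved cells lie in four different blocks. Consequently the switching replaces the
edge of each moved cell $a$ by a \emph{new} edge from $w(\tau a)$ to $b(a)$, and
changes no other edge.

Let $U$ be the set of ends of the edges of $y,y'$ in $G_w$, and define $W$
likewise for $z,z'$. By hypothesis, $U$ and $W$ are disjoint and no edge of $G_w$
joins them. On the other hand, every new edge joins $U$ to $W$. Of the two
parallel edges described by $D_i$, one is new, and therefore both are. So they
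are the edges of two moved cells $a$ and $c$, and $D_i$ is $D(a,c)$ or
$D(a,\bar c)$.

If $\{a,c\}$ is $\{y,y'\}$ or $\{z,z'\}$, then one of $U,W$ contains $w^*(a)$ and
the other contains $w^*(\bar c)=b(c)$. This forces $D_i=D(a,c)$, which was
excluded. So we may take $a\in\{y,y'\}$ and $c\in\{z,z'\}$. Comparing the ends of
the two parallel edges in $W$, and then in $U$, gives
\[
 w(\tau a)=b(c),\qquad w(\tau c)=b(a).
\]
Under (a), the first equation says that $w(c)=b(c)$. Under (b), the second says
that $w(a)=b(a)$. In both cases $G_w$ has a loop, a contradiction.
\end{proof}

We can now estimate how often the entries of $y$ and $y'$ agree.

\begin{lemma}\label{l:ratio}
Let $\cB=\{w\in\cA:\ w(y)=w(y')\}$. Then $|\cB|=(p+\theta)|\cA|$ for some $\theta$
with $|\theta|\le40\Delta^3/m^2$.
\end{lemma}

\begin{proof}
Let $T$ be the number of triples $(w,z,z')$ with $w\in\cA$, $w(z)=w(z')$ and
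$w^*\in\cA$. Every filling has exactly $M_2(R)$ ordered pairs of distinct cells
with equal entries. By~\eqref{e:close}, at most $8\Delta^2\cdot2\Delta$ of these
pairs contain a cell close to $y$ or $y'$. Lemma~\ref{l:valid}(a) applies to all
the others, so
\[
 \big(M_2(R)-16\Delta^3\big)|\cA|\le T\le M_2(R)\,|\cA|.
\]

Replacing $w$ by $w^*$ shows that $T$ is also the number of triples $(w,z,z')$
with $w\in\cB$ and $w^*\in\cA$. Fix $w\in\cB$. Of the $m^2$ ordered pairs of
cells, at most $16\Delta^2m$ contain a cell close to $y$ or $y'$, and at most
$4\Delta^2m$ consist of two close cells. Lemma~\ref{l:valid}(b) applies to all
the others, so
\[
 \big(m^2-20\Delta^2m\big)|\cB|\le T\le m^2|\cB|.
\]
Since $20\Delta^2/m\le1/2$, the two displays give
\[
 \Big(p-\frac{16\Delta^3}{m^2}\Big)|\cA|\le|\cB|
 \le p\Big(1+\frac{40\Delta^2}{m}\Big)|\cA|,
\]
and the lemma follows from $p\le\Delta/m$.
\end{proof}

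\section{Synthesis}\label{s:synthesis}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Each factor $p+\theta$ supplied by Lemma~\ref{l:ratio} has absolute value at most
$2\Delta/m\le1/20$, because $m\ge40\Delta^2$.

If $D_j$ has type 1, the lemma with $\cA=\cC_{j-1}$ counts the fillings in
$\cC_{j-1}\setminus\cC_j$. It gives $|\cC_j|=(1-q_j)|\cC_{j-1}|$, where
$q_j=p+\theta$, and so
\[
 \ln(1-q_j)=-q_j+O(q_j^2)=-p+O(\Delta^3/m^2).
\]

If $D_j=D(y,y')=D(\bar y,\bar y')$ has type 2, we use the lemma twice. First
apply it to $\cC_{j-1}$ and the cells $\bar y,\bar y'$. Then apply it to the
resulting set $\{w\in\cC_{j-1}:w(\bar y)=w(\bar y')\}$ and the cells $y,y'$. This
gives $|\cC_j|=(1-q_j)|\cC_{j-1}|$ with $q_j=(p+\theta)(p+\theta')$, and so
\[
 \ln(1-q_j)=-q_j+O(q_j^2)=-p^2+O(\Delta^4/m^3).
\]

Now $P=|\cC_N|/|\cC_0|=\prod_{j=1}^N(1-q_j)$. By the bounds in~\eqref{e:N},
\[
 \ln P=-N_1p-N_2p^2+O(\Delta^4/m).
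\]
Finally, $\mu_0=tp$ and $\mu_1=\frac12M_2(L)p$, so that
\[
 N_1p=\mu_0+\mu_1,\qquad N_2p^2=\mu_0^2-tp^2=\mu_2+O(\Delta^2/m).
\]
As $m\ge M/2$, substituting into~\eqref{e:count} proves the theorem.
\end{proof}

\end{document}
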